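# Higgs Searches with the Tri-bottom Channel: QCD Interference at One Loop and a Decay-Independent Reach

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate analytically the interference of $bg\to b\phi^0\to bb\bar b$ ($\phi^0=H^0,A^0$) with the QCD continuum, and its effect on the LHC discovery reach. The tree-level term $\kappa$ depends only on the jet directions. The first term that changes the resonant rate, $\lambda$, arises at one loop, and we obtain it for arbitrary three-jet kinematics at leading color. For power-law spectra and a fitted background, the optimal significance follows from the usual one by replacing the branching fraction $B=B(\phi^0\to b\bar b)$ with $\sqrt{(B+\lambda)^2+\kappa^2}$. In an explicit signal region the average of $\kappa$ exceeds $1.8\,\alpha_s$ for any parton distributions, so a narrow Higgs boson retains a minimum significance whatever its other decays. With a forward third jet and fully open chargino and neutralino decays, the luminosity needed for discovery falls by a factor of about 2 at $\tan\beta=20$ and about 11 at $\tan\beta=10$. For $B\simeq0.9$ the one-loop term cancels most of the gain.

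## I. Introduction

Supersymmetry (SUSY) requires a second Higgs doublet, and with it a heavy scalar $H^0$ and a pseudoscalar $A^0$. At large $\tan\beta$ their production is governed by the bottom Yukawa coupling. Their decays also depend on the superpartner spectrum, and therefore on how SUSY breaking is mediated.

Kao, Sachithanandam, Sayre and Wang studied the tri-bottom signal of these states [1]. Baer, Kao and Sayre mapped its $5\sigma$ reach in minimal supergravity (mSUGRA), anomaly mediation (mAMSB) and gauge mediation (mGMSB), and compared it with $B_s\to\mu^+\mu^-$ [2]. The channel was developed further in Ref. [3] and has been searched for by ATLAS and CMS [4,5]. These analyses add signal and background incoherently, so their sensitivity vanishes with $B$.

The closest earlier work is by Djouadi and Ellis [6], who evaluated the interference numerically at tree level for $B\simeq0.9$. They showed that it comes from diagrams in which the resonant $b$ and $\bar b$ lie on different quark lines. They found a peak–dip distortion of about 10% and an absorptive part compatible with zero.

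Related effects are known elsewhere. The line shape is that of Fano [7]. Dispersive interference survives dijet smearing [8] and depends differently on the width than the peak does [9]. Loop phases can change an on-shell rate [10,11].

In this paper we derive the tree-level interference in closed form and bound it from below (Sec. II). We then calculate its one-loop absorptive part (Sec. III) and find the effect of both on the significance (Sec. IV). Sections V and VI discuss present constraints and the unified models. No event simulation is used.

## II. Higgs Production with a Bottom Quark and the QCD Continuum

We use five flavors and massless kinematics. We take $H^0$ and $A^0$ degenerate, with mass $M$ and width $\Gamma$, and write $\gamma=\Gamma/M$ and $\gamma_b=B\gamma$. At pair mass $m$, the resonant $b\bar b$ partial wave with a running width is
$$
f=-\frac{\gamma_b\,m^2}{m^2-M^2+i\gamma m^2},\qquad |f|^2=B\,{\rm Im}f. \tag{1}
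$$

Label the process $b(2)\,g(5)\to b(1)\,\bar b(4)\,b(3)$, with $(1,4)$ the resonant pair. All momenta are taken outgoing and $s_{ij}=2p_i\cdot p_j$. Define $T=-s_{23}$ and $U=-s_{35}$, so that $\hat s=s_{25}=m^2+T+U$.

### Amplitudes

The signal populates two helicity configurations,
$$
{\rm I}:\ (1^-,4^-,3^+,2^+,5^+),\qquad {\rm II}:\ (1^+,4^+,3^-,2^-,5^+),
$$
and their parity conjugates. In QCD these helicities allow only the quark lines $(12)(34)$. Introduce
$$
e_{ij}=\frac{\langle ij\rangle}{\langle i5\rangle\langle5j\rangle},\qquad
X_{pq}=\frac{\langle14\rangle\langle qp\rangle}{\langle1p\rangle\langle q4\rangle},\qquad X=X_{23}.
$$
Let $\mathcal C_{32}=T^a_{32}\delta_{14}$, and similarly for the other color pairings. The standard tree amplitudes (see Refs. [12,13] for QCD) are
$$
\begin{aligned}
\mathcal M_\phi&=h\,\frac{16\pi}{N}\,f\,\mathcal C_{32}e_{32},\\
\mathcal M_{\rm QCD}&=h\,g_s^2X\Big[\mathcal C_{32}e_{32}+\mathcal C_{14}e_{14}-\frac1N\big(\mathcal C_{12}e_{12}+\mathcal C_{34}e_{34}\big)\Big].
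\end{aligned}\tag{2}
$$
Here $N=3$, and $h/(\sqrt2g_s)$ equals $\langle14\rangle/\langle32\rangle$ in case I and its inverse in case II. The relative sign expresses that both exchanges attract a color-singlet pair below resonance. The signal is proportional to $(m^4+T^2)/(\hat sU)$, with the two terms coming from I and II.

The normalized overlaps of $\mathcal C_{32}$ with $\mathcal C_{14}$, $\mathcal C_{12}$ and $\mathcal C_{34}$ are $0$, $1/N$ and $1/N$. The excess over QCD is therefore proportional to $|f|^2+{\rm Re}(K^*f)$, where
$$
K=\frac{N\alpha_s}{2}X\Big[1-\frac{e_{12}+e_{34}}{N^2e_{32}}\Big].
$$
Now $Xe_{12}/e_{32}=X_{53}$ and $Xe_{34}/e_{32}=X_{25}$. Parity conjugates these cross ratios, so the helicity average of $K$ is
$$
\kappa=\alpha_s\,{\rm Re}\Big[\frac N2X_{23}-\frac1{2N}\big(X_{25}+X_{53}\big)\Big],\qquad
{\rm Re}X_{pq}=\frac{s_{14}s_{pq}+s_{1p}s_{q4}-s_{1q}s_{p4}}{2s_{1p}s_{q4}}. \tag{3}
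$$
The jet energies cancel in Eq. (3).

Loops add an imaginary part $i\lambda$ to this average. By Eq. (1), the excess is then proportional to
$$
{\rm Im}(\mathcal Bf),\qquad \mathcal B=B+\lambda+i\kappa. \tag{4}
$$
For an event sample, $\kappa$ and $\lambda$ are replaced by their signal-weighted averages $\bar\kappa$ and $\bar\lambda$.

### Average over the decay

In the rest frame of the pair, partons 2, 3 and 5 are coplanar. Let $\psi$ be the angle between the decay axis and the normal to their plane. Let $\theta$ be the angle between $p$ and $q$, and set $\xi_{pq}=\sin^2(\theta/2)$.

In stereographic coordinates about the normal, $\zeta_4=-1/\bar\zeta_1$ and $|\zeta_p|=|\zeta_q|=1$. Thus
$$
X_{pq}=\frac{(1+\rho)(1-e^{i\theta})}{(1-\zeta_1/\zeta_p)(1+\bar\zeta_1\zeta_q)},\qquad \rho=|\zeta_1|^2=\tan^2\frac\psi2 .
$$
For $\rho<1$, a geometric expansion gives the azimuthal average $(1+\rho)(1-e^{i\theta})/(1+\rho e^{i\theta})$. Its real part is the derivative of $\ln(1-\xi_{pq}\sin^2\psi)$ with respect to $\cos\psi$. The decay is isotropic, so on the region $|\cos\psi|>c_0$ the mean of ${\rm Re}X_{pq}$ is
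$$
F(\xi_{pq})=-\frac{\ln[1-(1-c_0^2)\xi_{pq}]}{1-c_0}. \tag{5}
$$

Let $\tau=m^2/\hat s$, and let $y=\frac12\ln(T/U)$ be the rapidity of jet 3 in the partonic frame. Then
$$
\xi_{23}=\frac{\tau e^{2y}}{1+\tau e^{2y}},\qquad
\xi_{53}=\frac{\tau e^{-2y}}{1+\tau e^{-2y}},\qquad
\xi_{25}=\frac{m^2}{m^2+p_{T3}^2}.
$$

Consider the cuts

- $|\cos\psi|>1/2$,
- $\tau>1/2$,
- $|y|>1$.

We take the efficiency to be uniform in the accepted decay angles and even in $y$. The function $F$ is increasing, with $F(1)<2.773$. For $y>1$ we have $F(\xi_{23})>1.784$ and $F(\xi_{53})<0.188$, so the decay average of $\kappa$ exceeds $2.18\,\alpha_s$. For $y<-1$ it exceeds $-\alpha_sF(1)/3>-0.925\,\alpha_s$.

At fixed parton momenta, $y\to-y$ exchanges $T$ and $U$. The signal at $-|y|$ is therefore at most $e^{-2|y|}$ times that at $|y|$. Hence, for any parton distributions,
$$
\bar\kappa>\frac{2.18-0.925\,e^{-2}}{1+e^{-2}}\,\alpha_s>1.8\,\alpha_s . \tag{6}
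$$

The Fano parameter of Ref. [6] is $\hat\kappa=-2B/\bar\kappa$. Their three-$b$ values, $-8.5$ to $-11$, correspond to $\bar\kappa\simeq0.16$–$0.21$. Their cuts differ from ours, but the sign and size agree.

## III. Rescattering at One Loop

For $B$ of order one, $|\mathcal B|\simeq B+\lambda+\kappa^2/2B$. Both corrections are of order $\alpha_s^2$, so the tree-level interference alone does not determine the change in significance.

We calculate $\lambda$ up to relative corrections of order $1/N^2$, keeping $\nu=n_f/N$. The one-loop QCD amplitudes themselves are known [13]. We need only their phase relative to the signal, which unitarity gives directly.

### Cut integrals

At leading color the cyclic order is $(1,4,3,5,2)$, and the timelike channels are $s_{14}$, $s_{25}$ and $s_{34}$. Following Ref. [14], we parametrize the cut spinors in channel $(i,j)$ by
$$
|i'\rangle=c|i\rangle+s\omega|j\rangle,\qquad |j'\rangle=c|j\rangle-s\bar\omega|i\rangle,
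$$
where $s^2=u$, $c^2=\bar u=1-u$ and $|\omega|=1$. A cut contributes the relative correction
$$
\frac{ia}{2}\int_0^1du\,\langle\mathcal I\rangle,\qquad a=\frac{N\alpha_s}{2}.
$$
The brackets average over the phase $\omega$. The integrand $\mathcal I$ is the four-point kernel times the rotated five-point tree, divided by the original tree.

The kernels are the four-point helicity amplitudes [12], normalized to $1/u$ for forward scattering:

- For the pair $(1,4)$ the kernel is $1/u$.
- For $(2,5)$ it is $c/u$ in case I and $c^3/u$ in case II.
- For $(4,3)$ in case I, the two gluon-pair states give $c^3s\bar\omega/u$ and $-cs^3\omega^3/u$. The two quark-pair states give $-\nu c^2$ and $-\nu s^2\omega^2$. Case II follows by reversing the helicities.

Let $p$ and $q$ be the outer neighbors of $i$ and $j$, and let $e$ be the remaining leg. Define
$$
Q=c\frac{\langle pi'\rangle}{\langle pi\rangle},\quad R=c\frac{\langle qj'\rangle}{\langle qj\rangle},\quad
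Y=1-\frac{\langle pj\rangle\langle qi\rangle}{\langle pi\rangle\langle qj\rangle},\quad
u_p=\frac{s_{pi}}{s_{pi}+s_{pj}},\quad u_q=\frac{s_{qj}}{s_{qi}+s_{qj}}.
$$
Write $\theta_p=\theta(u_p-u)$ and $\bar\theta_p=1-\theta_p$, similarly for $q$, and set $\Theta=\theta_q-\bar\theta_p$. Since $Q$ is linear in $\omega$ and $R$ in $1/\omega$, the residue theorem gives, for $n\ge0$,
$$
\begin{gathered}
\langle Q^n\rangle=\langle R^n\rangle=\bar u^n,\qquad
\Big\langle\frac{\bar u}{QR}\Big\rangle=\frac{\Theta}{1-uY},\\
\Big\langle\frac{\bar uQ^n}{R}\Big\rangle=\theta_q(1-uY)^n,\qquad
\Big\langle\frac{\bar uR^n}{Q}\Big\rangle=\theta_p(1-uY)^n.
\end{gathered}\tag{7}
$$
We also need the integral
$$
\Lambda_{ij}\equiv\int_0^1\frac{Y\Theta\,du}{1-uY}
=\ln\frac{1-Y}{(1-u_pY)(1-u_qY)}
=\ln\frac{(s_{pi}+s_{pj})(s_{qi}+s_{qj})}{s_{pe}s_{qe}}. \tag{8}
$$

Let $C_{ij}$ be the QCD cut integral minus the signal cut integral. The divergence at $u=0$ cancels in each difference. Finally, set $z_j=\langle j5\rangle/\langle j2\rangle$ and $r_j=1-z_3/z_j$.

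### The $s_{14}$ cut

Here $(p,q)=(2,3)$ and $Y=X$. The QCD integrand is $\bar u/(uQR)$. The signal has two cuts. The cut of the decay vertex has integrand $1/u$. The cut of the production vertex is the $S$-wave projection of $X$, which equals $\Lambda_{14}$. Equations (7) and (8) give
$$
C_{14}=\ln(u_pu_q)=\ln\frac{s_{12}s_{34}}{(s_{12}+s_{24})(s_{13}+s_{34})}. \tag{9}
$$

### The $s_{25}$ cut

Here $(p,q)=(1,3)$ and $Y=r_1/(r_1-1)$. Put $P=c\langle32'\rangle/\langle32\rangle=(1-r_1)Q+r_1\bar u$. The signal integrand is $\bar u/(uR)$ in case I and $\bar uP^2/(uR)$ in case II. The QCD integrand carries a further factor $P/Q$.

At the pole of $1/R$ one has $P=1$. The averaged difference is therefore
$$
\frac{\theta_qY}{1-uY}-\frac{\bar\theta_p\,(r_1\bar u)^n}{u(1-uY)},
$$
with $n=1$ in case I and $n=3$ in case II. With $w_1=s_{15}/(s_{12}+s_{15})$,
$$
\begin{aligned}
C_{25}^{\rm I}&=\Lambda_{25}+r_1\ln(1-w_1),\\
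C_{25}^{\rm II}&=\Lambda_{25}+r_1^3\big[\ln(1-w_1)+w_1+\tfrac12w_1^2\big]-r_1w_1-\tfrac12r_1^2w_1^2 .
\end{aligned}\tag{10}
$$

### The $s_{34}$ cut

Only QCD contributes at leading color. Here $(i,j)=(4,3)$, $(p,q)=(1,5)$ and $Y=r_4/(r_4-r_1)$. Now put $P=c\langle3'2\rangle/\langle32\rangle=(1-r_4)R+r_4\bar u$. The inverse rotation gives $1-P=s\bar\omega\langle4'2\rangle/\langle32\rangle$ and $1-Q=-s\omega\langle13'\rangle/\langle14\rangle$.

With $E(x)=x^2+(1-x)^2$, the sum over gluon and quark pairs is
$$
\begin{aligned}
\mathcal I^{\rm I}&=\frac{\bar u}{u}\,\frac{(1-P)Q^3+P(1-Q)^3}{QR}-\nu\frac PRE(Q),\\
\mathcal I^{\rm II}&=\frac{\bar u}{u}\,\frac{(1-P)^3Q+P^3(1-Q)}{QR}-\nu\frac PRE(P).
\end{aligned}
$$
Define also $D(x)=(1-x)^3-x^3$. Equation (7) then gives
$$
\begin{aligned}
\langle\mathcal I^{\rm I}\rangle={}&\frac1u\Big\{(1-r_4)\big[\theta_p-\bar u(3-3\bar u+2\bar u^2)\big]+\frac{r_4\bar u\,\Theta}{1-uY}\\
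&\quad+\theta_q\big[(1-uY)^2-r_4\bar u(2-uY+2u^2Y^2)\big]\Big\}
-\nu\big[(1-r_4)E(u)+r_4\theta_qE(uY)\big],\\
\langle\mathcal I^{\rm II}\rangle={}&\frac1u\Big\{D(\bar u)-\bar\theta_qD(r_4\bar u)+\frac{\theta_p(1-u/X)^3-\bar\theta_q\,r_4^3\bar u^3}{1-uY}\Big\}
-\nu\big[E(u)-r_4\bar\theta_qE(r_4\bar u)\big].
\end{aligned}\tag{11}
$$
These integrate by partial fractions. Since $r_4(1-1/Y)=r_1$, the coefficient of $\Lambda_{43}$ is $r_1$ in case I and $r_1^3$ in case II.

### Sum of the cuts

Most of the logarithms combine through momentum conservation. Define
$$
\begin{gathered}
u_0=\frac{s_{12}}{s_{12}+s_{24}},\qquad v=1+\frac{s_{15}}{s_{25}},\qquad d=1-w_4=\frac{s_{35}}{s_{35}+s_{45}},\\
t=r_4w_4,\qquad x=\frac{d\,r_4}{r_4-r_1},\qquad x'=\frac{s_{14}}{(s_{13}+s_{14})X}.
\end{gathered}
$$
The sums $C=C_{14}+C_{25}+C_{34}$ are
$$
\begin{aligned}
C^{\rm I}={}&\ln u_0+r_1\ln v+(1-r_4)\big(\ln d+\tfrac{13}6\big)-2x+\tfrac12x^2
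+r_4\big[x-x^2+d\,(2-\tfrac12x+\tfrac23x^2)\big]\\
&-\nu\big[\tfrac23(1-r_4)+r_4d\,(1-x+\tfrac23x^2)\big],\\[4pt]
C^{\rm II}={}&\ln u_0+r_1^3\big(\ln v+w_1+\tfrac12w_1^2\big)-r_1w_1-\tfrac12r_1^2w_1^2+(1-r_4)^3\big(\ln d+w_4+\tfrac12w_4^2\big)\\
&+\tfrac{13}6-w_4-\tfrac12w_4^2+\tfrac32tw_4-\tfrac23t^3-r_1^2t-\tfrac12r_1t^2+(1-r_1)\,x'\big(\tfrac12x'-2-r_1\big)\\
&-\nu\big[\tfrac23-t+t^2-\tfrac23t^3\big].
\end{aligned}\tag{12}
$$
Parity conjugates the spinor ratios but leaves the unitarity factor $i$ unchanged. The helicity average is therefore
$$
\boxed{\ \lambda=\frac{a^2}{2}\,{\rm Re}\left[X\,\frac{m^4C^{\rm I}+T^2C^{\rm II}}{m^4+T^2}\right]\ } \tag{13}
$$
The resonant rate changes by the fraction $\lambda/B$.

### Limits

Two limits provide independent checks.

When $3\parallel4$, with momentum fractions $d$ and $1-d$, both $s_{34}$ cuts tend to $\ln[d(1-d)]+\frac{13}6-\frac23\nu$. This is the absorptive part of the leading-color one-loop $g\to q\bar q$ splitting amplitude [15].

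In the forward limit $3\parallel5$, we have $r_1=r_4=w_4=1$, $x=0$ and $v=u_0$. All rational terms cancel and $C^{\rm I}=C^{\rm II}=2\ln u_0$. The hard process is then singlet $b\bar b$ scattering through an angle $\vartheta$, with $u_0=1/X=\sin^2(\vartheta/2)$. We recover the phase $a\ln\sin^2(\vartheta/2)$ of the Coulomb amplitude relative to its $S$ wave.

In this forward limit $\kappa=C_F\alpha_s/u_0$ and $\lambda=a^2\ln u_0/u_0$. The CMS cut $|\Delta\eta|<1.5$ on the Higgs jets [5] leaves $u_0$ uniform on $[0.182,0.818]$. For $\alpha_s=0.1$,
$$
\bar\kappa=2.36\,C_F\alpha_s=0.315,\qquad \bar\lambda=-2.25\,(C_F\alpha_s)^2=-0.040. \tag{14}
$$
We have replaced $a$ by $C_F\alpha_s$, a change of relative order $1/N^2$. For $B=0.88$ the resonant rate falls by about 4.5%.

## IV. Discovery Significance

Let $\ell=\ln(m^2/M^2)$. By Eq. (4), the excess of events is $W(\ell)\,{\rm Im}(\mathcal Bf)$, where $W$ does not depend on the Higgs parameters. We model the search with three assumptions.

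- The cuts scale with $m$, and the spectra are power laws. Thus $\mathcal B$ is constant, $W\propto e^{-n\ell}$, and the total background, including mistags, is proportional to $e^{-n'\ell}$. We take $\chi=n-n'/2>0$.
- The detector response is an arbitrary function of $m_{\rm rec}/m$, common to the events in the sample.
- The excess is small and the fluctuations are Gaussian. After division by the square root of the background, Fourier modes in $\ell$ with $|k|<1$ are given up to the background fit. The other modes are independent, with arbitrary noise power $\mathcal N(k)$, which may include systematic errors.

Division by the square root of the background turns the response into another convolution kernel $G$. The optimal significance is then
$$
Z^2\propto\int_1^\infty dk\,\frac{|\tilde G(k)|^2}{\mathcal N(k)}\,\big|\mathcal BJ-\mathcal B^*J'\big|^2 . \tag{15}
$$
Here $J=\int d\ell\,e^{-z\ell}f$ with $z=\chi+ik$, and $J'$ is the same transform of $f^*$. For $\chi>1$ we subtract the first terms of the expansion of $f$ in $m^2/M^2$. These are pure powers, which we assign to the background. Integer $\chi$ follows by continuity.

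The function $f$ has period $2\pi i$ in $\ell$. In the strip $-2\pi<{\rm Im}\,\ell<0$ it has one pole, at $\ell=-\ln(1+i\gamma)$, with residue $-\gamma_b/(1+i\gamma)$. The subtractions alter neither property. Integrating around this strip, and conjugating for $J'$, gives
$$
J=\frac{2\pi i\,\gamma_b\,(1+i\gamma)^{z-1}}{1-e^{2\pi iz}},\qquad
\left|\frac{J'}{J}\right|=e^{-2k(\pi-\arctan\gamma)}. \tag{16}
$$

For $k\ge1$ and $\gamma\le0.2$ this ratio is below $0.0028$. Every mode in Eq. (15) thus has modulus $|\mathcal B||J|$ to within 0.28%. The same holds without interference, with $B$ in place of $\mathcal B$. If $Z_0$ is the significance calculated without interference, then to within 0.6%
$$
\boxed{\ \frac{Z}{Z_0}=\frac{\sqrt{(B+\bar\lambda)^2+\bar\kappa^2}}{B}\ } \tag{17}
$$

The slopes, the response and the background level have dropped out. In particular, a slope-induced change of yield, such as that found with a fixed background in Ref. [6], is absent from these modes. To attain Eq. (17), the fit must use the full line shape of Eq. (4).

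Equation (17) also gives a lower bound. The quantity $Z_1=Z_0/B$ is fixed by the production rate and the width, and
$$
Z\ge\bar\kappa\,Z_1\qquad\text{for every } B \text{ and } \bar\lambda. \tag{18}
$$
The width enters $Z_1$ essentially through the damping $e^{-k\gamma}$ in Eq. (16). For 10% Gaussian mass resolution and purely statistical noise, a width of 5% costs about 15% in $Z_1$.

The quoted 0.6% is the accuracy of Eq. (17) within the stated model. The values of $\bar\kappa$ and $\bar\lambda$ have uncalculated corrections of relative order $\alpha_s$. Soft radiation can be absorbed into the common response at leading color, since the two amplitudes in Eq. (2) then have the same color flow. Hard wide-angle emission and additional Yukawa loops are not included.

## V. Experimental Constraints

CMS has set limits on $\sigma\times B$ for masses between 125 and 1800 GeV [5]. Without interference, such limits say nothing about the production rate as $B\to0$. A fit using Eq. (4) would constrain it.

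To see the size of the effect, take a sensitivity contour at $\tan\beta_0$ obtained with $B=0.88$. Production scales as $\tan^2\beta$ at fixed threshold correction $\Delta_b$. By Eq. (18), and apart from the width factor, additional decays can move the contour no further than
$$
\tan\beta=\tan\beta_0\sqrt{0.88/\bar\kappa}.
$$
This is $2.2\tan\beta_0$ for the bound (6) at $\alpha_s=0.1$, and $1.7\tan\beta_0$ for Eq. (14).

The $\tau^+\tau^-$ channel remains the stronger probe in minimal SUSY. ATLAS excludes $\tan\beta>8$ at 1 TeV and $\tan\beta>19$ at 1.5 TeV in the $M_h^{125}$ scenario [16]. Our result improves the tri-bottom reach but does not overtake these limits. The rate for $B_s\to\mu^+\mu^-$ does not depend on the Higgs width and is unaffected.

## VI. Supergravity, Anomaly Mediation and Gauge Mediation

The model enters Eq. (17) only through $B$. For illustration we set $\Delta_b=0$, neglect phase-space suppression, and use
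$$
\frac{\Gamma_{b\bar b}}M=1.5\times10^{-5}\tan^2\beta,\qquad
\frac{\Gamma_{\tau\tau}}M=2.1\times10^{-6}\tan^2\beta,\qquad
\frac{\Gamma_{t\bar t}}M=\frac{0.047}{\tan^2\beta}.
$$
Far above threshold, chargino and neutralino decays add $(3g^2+g'^2)/32\pi\simeq0.0135$ to $\Gamma/M$ [17]. Table I uses this asymptotic value, so it shows the largest gain these decays produce.

**Table I.** The gain $Z/Z_0$. The forward column uses Eq. (14). The inclusive column is an estimate, with $\bar\kappa=0.18$ inferred from Ref. [6] and $\bar\lambda/\bar\kappa$ assumed to be as in Eq. (14).

| SUSY decays | $\tan\beta$ | $B$ | Forward | Inclusive |
|---|---|---|---|---|
| open | 10 | 0.096 | 3.3 | 2.0 |
| open | 15 | 0.19 | 1.8 | 1.3 |
| open | 20 | 0.29 | 1.38 | 1.11 |
| open | 30 | 0.47 | 1.14 | 1.03 |
| open | 50 | 0.67 | 1.05 | 1.00 |
| closed | 50 | 0.88 | 1.02 | 1.00 |

When statistical errors dominate, the required luminosity falls as the square of the gain. In the last row the tree-level term alone would give a forward gain of 6%, and the one-loop term reduces it to 2%. For the values in Eq. (14), $\bar\kappa^2+2B\bar\lambda>0$ for all $B\le1$, so the forward sample always gains.

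At large $\tan\beta$ and tree level, $M_A^2\simeq m_{H_d}^2+\mu^2$. The dominant wino–higgsino decays are therefore open when
$$
m_{H_d}^2\gtrsim M_2^2+2|\mu M_2| . \tag{19}
$$
This indicates, qualitatively, where the gain occurs in each model.

**Minimal supergravity.** Condition (19) holds for $M_0\gg M_{1/2}$. Reference [2] found $B_s\to\mu^+\mu^-$ to be least effective there, so the interference strengthens the complementarity of the two searches.

**Anomaly mediation.** The wino is light, and Eq. (19) is met once $M_0$ is comparable to $|\mu|$. The widths assumed in Table I are approached for $M_0\gg|\mu|$.

**Gauge mediation.** With one messenger pair, $m_{H_d}^2$ is at most about $3M_2^2$, and Eq. (19) fails for $|\mu|\gtrsim M_2$. At large $\tan\beta$ the last row of Table I applies, and the incoherent treatment of Ref. [2] is adequate.

## VII. Conclusions

We have obtained the interference of the tri-bottom Higgs signal with QCD in closed form, at tree level in Eq. (3) and for the leading-color one-loop absorptive part in Eq. (13). Both can be applied as event weights to a leading-order signal sample. The one-loop term is missing from the existing numerical treatment, although it enters the significance at the same order as the tree-level term.

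Under the assumptions of Sec. IV, a discovery contour $Z_0=5$ is replaced by $Z_0=5B/|\mathcal B|$. The change is small when $b\bar b$ decays dominate. When other decays dominate, the required luminosity can fall by an order of magnitude. In the region of Eq. (6), the effective branching fraction of a narrow state stays above $1.8\,\alpha_s$ at leading order, whatever the superpartner spectrum. Absolute contours for a real detector still require a simulation and a fit with the full line shape, which we have not carried out.
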